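\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title[Fast relaxation near stable steady states]{Relaxation in almost logarithmic time\\ near stable steady states of the Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

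\begin{document}

\begin{abstract}
We study Hamiltonian systems of $N$ particles with a smooth mean-field pair interaction. We show that nonlinear stability for the Vlasov equation does not extend the logarithmic time of validity of the mean-field limit. For every time scale $T(N)\gg\log N$, we construct an autonomous Hamiltonian, a strict energy-Casimir minimizer, and smooth densities arbitrarily close to it with the following property. Their Vlasov evolution stays close to the minimizer forever, whereas, along a sequence of values of $N$, particles sampled from them are almost Maxwellian at time $T(N)$. With Gevrey Hamiltonians the same can happen at any positive power of $N$.
\end{abstract}

\subjclass{35Q83, 82C22, 70F45}
\keywords{Vlasov equations, mean-field limit, quasi-stationary states, energy-Casimir method}

\maketitle

\section{Introduction}

This paper is concerned with the time during which a Hamiltonian system of $N$ weakly interacting particles is described by the Vlasov equation. For smooth interactions, the mean-field limit was justified by Braun and Hepp \cite{BH} and by Dobrushin \cite{Do}, whose estimate reaches times $c\log N$. Near an \emph{unstable} steady state this time scale is optimal. The mechanism was identified by Jain, Bouchet and Mukamel \cite{JBM}, and a proof was given by Han-Kwan and Nguyen \cite{HN}.

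Near a \emph{stable} steady state the expected picture is different. The particles should remain in a quasi-stationary state for a time which is a power of $N$, and only then relax to thermal equilibrium \cite{YBBDR}, \cite{JBM}, \cite{BGM}. Kinetic theory predicts a lifetime of order $N$ or more, for inhomogeneous as well as homogeneous states \cite{Ch}. The main rigorous results in this direction are those of Caglioti and Rousset \cite{CR1}, \cite{CR2}, who obtained lifetimes $N^\beta$, for instance $N^{1/8}$, for classes of stable homogeneous states. For a tagged particle in a Gibbs bath, Duerinckx and Saint-Raymond \cite{DS} derived the collisional correction on times $N^\beta$, $\beta<1/18$. These proofs use the particular structure of the state. Dobrushin's estimate and the energy-Casimir stability criterion, on the other hand, make sense for every smooth mean-field Hamiltonian. To our knowledge it was not known whether, in this generality, stability gives any improvement of the logarithmic time.

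We shall prove that it does not. This is so even for the strict global minimizer of an energy-Casimir functional, and for independent particles whose law is smooth and does not depend on $N$.

\subsection{The mean-field model}
Let $\T=\R/\Z$. The phase space of one particle is $M=\R^2\times\Sigma$, where $\Sigma$ is a closed connected symplectic manifold of volume one, which describes internal degrees of freedom. We write $y=x+iv$ for the point $(x,v)\in\R^2$, and $\mu^y$ for the $y$-marginal of a measure $\mu$. Let $C_b^\infty$ be the space of smooth functions which are bounded together with each of their derivatives. Given $h\in C_b^\infty(M)$ and a symmetric $W\in C^\infty_b(M\times M)$, the particles $z_1,\dots,z_N$ follow the flow of
\begin{equation}\label{HN}
H_N=\sum_{i}h(z_i)+\frac1N\sum_{i<j}W(z_i,z_j).
\end{equation}
Pair interactions which depend on all the phase space variables occur for vortices and for classical spins, and they are a usual setting for kinetic theory, see for example \cite{Fo}. The associated Vlasov equation is
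\begin{equation}\label{vlasov}
\partial_tf+\{f,h+W_f\}=0,\qquad W_f(z)=\int_M W(z,z')f(z')\,\dd z'.
\end{equation}

We denote by $\mu_N(t)=\frac1N\sum_i\delta_{z_i(t)}$ the empirical measure. We compare measures with the distance $\dbl(\mu,\mu')=\sup\int\varphi\,\dd(\mu-\mu')$, the supremum being taken over the $1$-Lipschitz functions with $|\varphi|\le1$. An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.

Suppose that the $z_i(0)$ are independent with a compactly supported density $f(0)$, and let $Z_t$ be the characteristic flow of the corresponding solution of \eqref{vlasov}. Dobrushin's estimate \cite{Do}, which only uses that the vector fields are bounded and Lipschitz, gives $c>0$ such that
\begin{equation}\label{dob}
\sup_{0\le t\le c\log N}\Big(\dbl\big(\mu_N(t),f(t)\big)+\max_i\dist\big(z_i(t),Z_t(z_i(0))\big)\Big)\longrightarrow0\quad\text{in probability.}
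\end{equation}

\subsection{The stability criterion}
We use a global form of Arnold's criterion (see \cite{HMRW}). For a function $\Cc$, the energy-Casimir functional
$$
\Fc(f)=\int hf+\frac12\int W_f\,f+\int\Cc(f)
$$
is conserved by \eqref{vlasov}. We say that a steady state $f_0$ is a \emph{ground state} if there are a convex function $\Cc$ and $c>0$ such that $\Fc$ is continuous on the nonnegative functions of $L^1\cap L^2$ and satisfies there
\begin{equation}\label{coercive}
\Fc(f)-\Fc(f_0)\ge c\,\|f-f_0\|_{L^2}^2.
\end{equation}
A ground state is Lyapunov stable: if $f(0)\to f_0$ in $L^1\cap L^2$, then $\sup_t\|f(t)-f_0\|_{L^2}\to0$.

Our steady states have the form $f_0=F(|y|^2/2)$, where $F$ is any function such that
$$
{\bf(H)}\qquad F\in C^\infty([0,\infty)),\quad F'\le0,\quad F=0\text{ on }[1,\infty),\quad\int_{\R^2}F(|y|^2/2)\,\dd y=1.
$$
We denote by $\Mc$ the Maxwellian with the same energy,
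$$
\Mc(y)=\frac1{2\pi E_0}e^{-|y|^2/(2E_0)},\qquad E_0=\int_{\R^2}\frac{|y|^2}2F(|y|^2/2)\,\dd y.
$$

\subsection{Main result}
The manifold $\Sigma$ in the following statement is explicit and has dimension $8$ (see section \ref{secconstruction}).

\begin{theorem}\label{main}
Let $F$ satisfy {\bf(H)}, let $\eps\in(0,1)$, and let $T(N)\le N$ be such that $T(N)/\log N\to\infty$. Then there exist $h\in C_b^\infty(M)$ and a symmetric $W\in C_b^\infty(M\times M)$ with the following properties.
\begin{enumerate}
\item[(i)] The density $f_0=F(|y|^2/2)=F(h)$ is a ground state of \eqref{vlasov}.
\item[(ii)] There are smooth probability densities $f^l$, supported in a fixed compact set, such that $f^l\to f_0$ in $C^\infty$. For each $l$, if the $z_i(0)$ are independent with law $f^l$, then along a sequence $N=N_j\to\infty$,
$$
\mathbb P\Big(\sup_{T(N)\le t\le e^N}\dbl\big(\mu_N^y(t),\Mc\big)\le\eps\Big)\longrightarrow1.
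$$
\end{enumerate}
\end{theorem}

None of $h$, $W$, $f^l$ depends on $N$. It follows that the time scale in \eqref{dob} is optimal near ground states.

\begin{corollary}\label{cor}
There is $d_0>0$, depending only on $F$, such that the following holds for the system given by Theorem \ref{main} with $\eps=d_0$. The solutions $f^l(t)$ of \eqref{vlasov} with data $f^l$ satisfy
$$
\lim_{l\to\infty}\ \sup_{t\ge0}\|f^l(t)-f_0\|_{L^1}=0,
$$
but for each large $l$, with high probability along the sequence $N_j$, the measure $\mu_N(T(N))$ is at distance at least $d_0$ from both $f_0$ and $f^l(T(N))$.
\end{corollary}

Let us specify the scope of these statements. They rule out any improvement of \eqref{dob} based only on smoothness and on the stability of a nearby steady state. The interaction is built for this purpose, and we claim nothing about generic interactions or about Newtonian potentials $W(x-x')$. The perturbation of $f_0$ is needed, since in our example particles drawn from $f_0$ itself do not interact.

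\bigskip

The mechanism is the following. We add to $f_0$ a weak beam of particles, which we call agents. They travel along the $x$ axis, and thereby switch successive terms of $W$ on and off. Some of these terms oscillate at the scale $1/N$, so that they couple individual particles. Smoothness forces them to be smaller than any power of $N$. However, a hyperbolic flow which is run forward before such a term acts, and backward afterwards, amplifies its effect exponentially. This echo produces collisions of size one in a time barely longer than $\log N$. At the level of \eqref{vlasov} these terms average to zero. The main constraint comes from stability itself: the beam carries very little energy, so the whole process has to run with almost no exchange of energy with any agent.

Several of the tools are borrowed. Amplification by a forward and a backward evolution is used in quantum metrology and control \cite{DBS}, \cite{ABBCR}. Conjugating a very small perturbation, with parameters chosen inductively, is the principle of the method of Anosov and Katok \cite{AK}. The approximation of permutations by Hamiltonian maps goes back to Katok \cite{Ka}, see also \cite{KPS}. Thermalization by rotations of independent pairs is in the spirit of Kac's model \cite{Kac}. Finally, escaping the constraints of the Vlasov equation by acting on individual particles is the idea of stochastic cooling \cite{vdM}.

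In section \ref{secalgo} we describe a finite algorithm which thermalizes the particles. We realize it by a Hamiltonian in section \ref{secham}. Theorem \ref{main} and Corollary \ref{cor} are proved in sections \ref{secmain} and \ref{seccor}. In section \ref{secgevrey} we treat Gevrey Hamiltonians.

\section{An algorithm for thermalization}\label{secalgo}

In this section we work on $\R^2\times\T^2$, with coordinates $(y,w)$ and symplectic form $\dd x\wedge\dd v+\dd w_1\wedge\dd w_2$. We set $g_0(y,w)=F(|y|^2/2)$. Maps act on probability measures by push-forward, and $\|\cdot\|$ is the total variation norm.

\subsection{Thermalization of densities}
Let $R\ge2$. A \emph{translation} is a map $\tau_c(y,w)=(y+c,w)$ with $|c|\le2R$. A \emph{radial map} is the time-one map $\phi_G$ of a smooth Hamiltonian $G(y,w)$ which is invariant under rotations of $y$ and supported in $\{|y|\le1\}$. A \emph{word} is a finite product of triples
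$$
\tau_c\circ\phi_G\circ\tau_{-c}.
$$
Such a triple is the time-one map of $G(y-c,w)$, so it preserves $Y=\{|y|\le2R+1\}\times\T^2$. The inverse of a word is the word obtained by reversing the order of the triples and the signs of the functions $G$.

For a measure $\mathsf a$ on $\T^2$, let $\mathsf a^\vee$ be its image under $w\mapsto-w$. If $g$ has marginals $g^y$ and $g^w$, we set
$$
\Pi g=g^y\otimes\tfrac12\big(g^w+(g^w)^\vee\big).
$$
Note that $\|\Pi g-\Pi g'\|\le2\|g-g'\|$. A \emph{program} consists in applying to $g_0$, from left to right, operations
$$
U_1,\ \Pi,\ U_1^{-1},\ \dots,\ U_k,\ \Pi,\ U_k^{-1},
$$
where the $U_i$ are words. Its \emph{action} is the complex number
$$
\Xc=\sum\bar c\int\Big(y+\frac c2\Big)\dd g,
$$
where the sum runs over the translations $\tau_c$ of the program, and $g$ is the law just before the translation. We have $\re\big(\bar c\,(y+c/2)\big)=\frac12(|y+c|^2-|y|^2)$, and the other operations do not change the law of $|y|$. Hence $\re\Xc$ is the total change of $\int\frac12|y|^2\,\dd g$.

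\begin{proposition}\label{propdensity}
There exists $R$, depending only on $F$ and $\eps$, such that for every $\delta>0$ there is a program whose final law $g$ and action $\Xc$ satisfy
$$
\dbl(g^y,\Mc)\le\eps/4,\qquad|\re\Xc|\le\delta/20.
$$
\end{proposition}

\begin{proof}
Let $Q=[-R,R)^2\times\T^2$. Let $S$ be the measure preserving involution which is the identity outside $Q$ and is given on $Q$ by
$$
S(x,v,w_1,w_2)=\Big(x,\,2Rw_1,\,\frac v{2R},\,w_2\Big),\qquad w_1\in[-\tfrac12,\tfrac12).
$$

\begin{lemma}\label{lemwords}
There is a sequence of words which converges to $S$ in measure on $Y$.
\end{lemma}

We first deduce the proposition from this lemma. Let $\mathsf m$ be an even probability density supported in $\{|y|\le R\}$, with marginals $\mathsf m_1$ and $\mathsf m_2$ on the two axes. The definitions give
$$
S^{-1}\Pi S\,(\mathsf m\otimes\dd w)=\mathsf m_1\otimes\mathsf m_2\otimes\dd w.
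$$
This operation preserves evenness and $\int|y|^2\mathsf m$, and it multiplies the radius of the support by at most $\sqrt2$. Let $S_i$ be the conjugate of $S$ by the rotation of $y$ of angle $i\pi/4$. We take $R=2^k$ and apply to $g_0$ the operations $S_i^{-1}\Pi S_i$ for $i=1,\dots,k$.

After the first one, the two coordinates of $y$ in the corresponding frame are independent, with the same symmetric law of variance $E_0$. Each later operation replaces this law by the law of $(X+X')/\sqrt2$, where $X$ and $X'$ are independent samples of it. By the central limit theorem, we can fix $k$ so that the final $y$-marginal is within $\eps/8$ of $\Mc$. Its energy is exactly $E_0$.

The conjugate of a word by a rotation is a word, so each $S_i$ is a limit in measure of words $U$. For $\varphi\in L^1(Y)$ we then have $\varphi\circ U\to\varphi\circ S_i$ in $L^1$. Indeed this holds for continuous $\varphi$, and all the maps preserve the measure. Since these composition operators are invertible isometries, their inverses also converge strongly. As $\Pi$ is continuous, the final law of the program converges in $L^1(Y)$ to the law found above. Since $Y$ is bounded, its energy converges to $E_0$, that is, $\re\Xc\to0$. This proves Proposition \ref{propdensity}.
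\end{proof}

\begin{proof}[Proof of Lemma \ref{lemwords}]
Divide each of the four sides of $Q$ into the same large number of equal intervals. The map $S$ permutes the resulting boxes, and every permutation is a product of transpositions of boxes with a common face.

The union of two such boxes is a product $\mathcal R\times\mathcal R'$ of rectangles of the two symplectic planes, and the half-turn of $\mathcal R$ exchanges the two boxes. Choose a smooth convex domain $\Omega$ which has compact closure in the interior of $\mathcal R$, is symmetric about the center, and fills most of $\mathcal R$. To each point associate the area $\mathcal A$ of the homothetic copy of $\Omega$ whose boundary passes through that point. The orbits of the Hamiltonian $\mathcal A$ have period one, so by symmetry its flow at time $1/2$ is the half-turn. Let $H_1$ be a smooth function of $\mathcal A$ which has slope $1/2$ on most of $(0,|\Omega|)$, is constant near $0$, and vanishes for $\mathcal A\ge|\Omega|$. Let $H_2$ be a cutoff in the interior of $\mathcal R'$, equal to one on most of it. The time-one map of $H=H_1H_2$ exchanges the two boxes up to a set of arbitrarily small measure, and is the identity elsewhere. Thus $S$ is a limit in measure of products of such maps.

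It remains to approximate the time-one map of $H\in C_c^\infty(\{|y|<2R\}\times\T^2)$ uniformly by words. Mollify $H$ in $y$ with a radial kernel, and replace the convolution by a Riemann sum. This shows that $H$ is a $C^2$ limit of finite sums $\sum_iG_i(y-c_i,w)$, with $|c_i|\le2R$ and $G_i$ as in the definition of radial maps. By the Lie--Trotter formula, the time-one map of such a sum is a uniform limit of words.
\end{proof}

We fix such a program and denote by $n_0\ge1$ its number of translations. The map $J(y,w)=(\bar y,w_1,-w_2)$ is antisymplectic, commutes with $\Pi$, and preserves $g_0$ and $\Mc$. The \emph{mirror program} is obtained by replacing every $c$ by $\bar c$ and every $G$ by $-G\circ J$. Its successive laws are the images under $J$ of those of the program. Its action is therefore $\overline\Xc$.

\subsection{Thermalization of particles}
We now replace $\Pi$ by operations on pairs of particles. Let $\delta\in(0,1/2)$ and let $\nu_0$ be a smooth probability density on $\T$. We consider $N$ independent particles. Each is a \emph{bulk particle} with probability $1-\delta$, and an \emph{agent} with probability $\delta$. Given its type, a particle has the following independent attributes.
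\begin{itemize}
\item A bulk particle has a state $(y,w)$ of law $g_0$, and two uniform labels $u,r\in\T$.
\item An agent has a uniform state $w\in\T^2$, a uniform label $u$, and a label $r$ of law $\nu_0$.
\end{itemize}
Labels never change.

Let $P$ be an even integer such that
\begin{equation}\label{mass}
m:=\frac{1-\delta}P\le\frac\delta{400R^2n_0}.
\end{equation}
For $1\le p\le P$, the $p$-th \emph{slice} consists of the bulk particles with $r\in I_p=(\frac{p-1}P,\frac pP)$. The \emph{carriers} are the agents whose label $r$ lies in an open interval $I_0$, and we set $\kappa=\delta\int_{I_0}\nu_0>0$. Let $\rho$ be the inverse of an integer and let $\Lambda=N/\rho$. The \emph{cell} of a particle is $\lfloor\Lambda u\rfloor\in\Z/\Lambda\Z$.

Given a slice and an offset $D\in\Z$, we say that the carriers of the cell $q$ and the slice particles of the cell $q+D$ are \emph{partners}. In an \emph{addition}, one of the two groups (the slice or the carriers) is the target, and each of its particles undergoes
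$$
w_i\longmapsto w_i\pm\sum_{j\text{ partner of }i}w_j.
$$
An \emph{exchange} consists of three additions with the same offset: to the slice with sign $+$, to the carriers with sign $-$, and to the slice with sign $+$. On a carrier $a$ and a slice particle $i$ which are the only partners of each other, it acts by
\begin{equation}\label{swap}
(w_a,w_i)\longmapsto(-w_i,w_a).
\end{equation}
A \emph{shuffle} is a succession of $K$ exchanges.

The \emph{algorithm} treats the slices $p=1,\dots,P$ in turn. It applies to the particles of the slice the program if $p$ is odd, and the mirror program if $p$ is even, each $\Pi$ being replaced by a shuffle. The $j$-th exchange of the whole algorithm has offset $3^j$. To a translation $\tau_c$ of a slice we associate
$$
\xi=\frac1N\sum_{i\in\text{slice}}\bar c\,\Big(y_i+\frac c2\Big),
$$
where $y_i$ is taken before the translation.

\begin{proposition}\label{propalgo}
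The parameters $I_0$, $\rho$ and $K$ can be chosen independently of $N$ so that the following holds with high probability. At the end of the algorithm, the normalized empirical measure of the $y_i$ in the bulk is within $\eps/2$ of $\Mc$. Moreover, all the partial sums of the successive numbers $\xi$ have modulus at most $\delta/5$.
\end{proposition}

\begin{proof}
We rely on the following law of large numbers.

\begin{lemma}\label{lemshuffle}
For every $\eps_1>0$ one can choose $I_0$, $\rho$ and $K$ with the following property. After each translation, radial map or shuffle of a slice, the measure $\frac1N\sum_{i\in\mathrm{slice}}\delta_{(y_i,w_i)}$ converges weakly in probability to $mg'$, where $\|g'-g\|\le\eps_1$ and $g$ is the corresponding law of the program or of its mirror.
\end{lemma}

Assume the lemma for the moment. The first assertion follows by taking $\eps_1<\eps/4$. For the second one, note that $|c|\,|y+c/2|\le10R^2$ at every translation. If we compute the limits of the numbers $\xi$ with the laws $g$, each completed pair of slices contributes $m(\Xc+\overline\Xc)$. The completed pairs thus give at most $|\re\Xc|\le\delta/20$ in total. The current pair gives at most $20R^2n_0m\le\delta/20$. Replacing $g$ by $g'$ costs at most $10R^2n_0\eps_1$, which is less than $\delta/20$ for small $\eps_1$. This proves Proposition \ref{propalgo}.
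\end{proof}

\begin{proof}[Proof of Lemma \ref{lemshuffle}]
As $N\to\infty$, the initial contents of any fixed number of distinct cells converge in total variation to independent marked Poisson processes, uniformly in the choice of the cells. The numbers of particles per cell have bounded moments of all orders. At every step, the content of a cell is a function of the initial contents of a window of cells whose size does not depend on $N$. Computing means and variances, we see that averages over the cells converge in probability to the corresponding expectations in the model with independent Poisson cells indexed by $\Z$.

We work in this model. A cell contains on average $\rho m$ particles of a given slice, and $\rho\kappa$ carriers. Let $\mathsf g$ be the law of the state of the slice particle in a cell, given that there is exactly one. Define in the same way the law $\mathsf a$ of a single carrier. The limit in the statement satisfies $\|g'-\mathsf g\|\le2\rho$. Translations and radial maps act on $\mathsf g$ by push-forward, and $\mathsf g=g_0$ until the turn of the slice comes.

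Before the $j$-th exchange, a cell depends only on the initial cells at distance at most $3+\dots+3^{j-1}<3^j/2$. Two cells paired by this exchange are therefore independent. By \eqref{swap}, the exchange acts by
$$
\mathsf g\longmapsto\mathsf g+\rho\kappa\,(\mathsf g^y\otimes\mathsf a-\mathsf g)+O(\rho^2),\qquad
\mathsf a\longmapsto\mathsf a+\rho m\,\big((\mathsf g^w)^\vee-\mathsf a\big)+O(\rho^2),
$$
where the errors are in total variation and $\mathsf g^y$ is unchanged. Take $K=\lfloor\Theta/\rho\rfloor$. Up to an error $C_\Theta\rho$, a shuffle is then the flow at time $\Theta$ of the linear system
$$
\dot{\mathsf g}=\kappa\,(\mathsf g^y\otimes\mathsf a-\mathsf g),\qquad\dot{\mathsf a}=m\,\big((\mathsf g^w)^\vee-\mathsf a\big).
$$
The odd parts of $(\mathsf g^w,\mathsf a)$ solve a $2\times2$ system with trace $-\kappa-m$ and determinant $2\kappa m$, so they tend to zero. For the even parts, $m\mathsf g^w+\kappa\mathsf a$ is constant and $\mathsf g^w-\mathsf a$ tends to zero. Hence $\mathsf a$ converges to a measure $\mathsf a_\infty$ which is within $2\kappa/m$ of the even part of the initial $\mathsf g^w$, and $\mathsf g$ converges to $\mathsf g^y\otimes\mathsf a_\infty$. The convergence is uniform in the initial probability measures.

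A shuffle therefore replaces $\mathsf g$ by $\Pi\mathsf g$ up to an error
$$
2\kappa/m+o_{\Theta\to\infty}(1)+C_\Theta\rho.
$$
We choose $I_0$, then $\Theta$, then $\rho$, to make this error as small as we wish. Since each slice is shuffled $k$ times and $\Pi$ is Lipschitz, the lemma follows.
\end{proof}

\section{Hamiltonian realization}\label{secham}

In this section $\delta$, $\nu_0$ and the algorithm of Proposition \ref{propalgo} are fixed. Constants $C$ may depend on them. A dependence on the cutoff parameter $\eta$ introduced below is indicated by a subscript.

\subsection{Construction}\label{secconstruction}
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, let $\lambda>1$ be its largest eigenvalue, and let $\mathbf e$ be a unit vector with $A\mathbf e=\lambda^{-1}\mathbf e$. We take $\Sigma=\T^4\times\Sigma'$, where $\T^4$ has canonical coordinates $(u,u^*)$, $(r,r^*)$, and
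$$
\Sigma'=(\T^2\times\R\times\T)\big/\big((w,s+1,\sigma)\sim(Aw,s,\sigma)\big)
$$
carries the form $\dd w_1\wedge\dd w_2+\dd s\wedge\dd\sigma$. The coordinate $w$ of a point is always read in the representative with $s\in[0,1)$. Thus increasing $s$ by $n$ changes $w$ into $A^nw$. No Hamiltonian will depend on $u^*$ or $r^*$. The labels $u$ and $r$ are therefore constant in time, and we do not keep track of $u^*$ and $r^*$.

Let $v_*=20R$ and $\Sc=\{(x,v):|v-v_*|\le3\}$. We choose $h\in C^\infty_b(\R^2)$ such that
$$
h=|y|^2/2\ \text{ for }|y|\le15R,\qquad h\ge2\ \text{ for }|y|\ge15R,\qquad h=v\ \text{ on }\Sc.
$$
Let $\nu$ be a smooth even probability density supported in $[-\frac12,\frac12]$, and let $\gamma=\int e^{ix}\nu(x)\,\dd x\ge4/5$. The initial datum is
\begin{equation}\label{datum}
f=(1-\delta)f_0+\delta\,\nu(x)\,\nu(v-v_*)\,\nu_0(r).
\end{equation}
The two terms give the bulk particles and the agents. Their attributes have the laws prescribed in section \ref{secalgo}.

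For small $\eta>0$ we choose the following smooth functions.
\begin{itemize}
\item Cutoffs $\chi_p\in C_c^\infty(I_p)$, $0\le p\le P$, and $\psi\in C_c^\infty(0,1)$. They take values in $[0,1]$ and equal one at distance at least $\eta$ from the endpoints.
\item A function $\varphi\in C_c^\infty(0,1)$ with $\varphi=1$ on $[\eta,1-\eta]$ and $\int\varphi=0$.
\item A function $\omega$ on $\T$ with $\omega'=1$ on $[\eta,1-\eta]$.
\item Functions $\alpha,\beta$ on $\T^2$, together with a compact set $O\subset\T^2$ of measure at least $1-\eta$, such that the Hamiltonian vector field $X_\alpha$ equals $\mathbf e$ near $O$, and
\begin{equation}\label{beta}
\dist\big(\beta(w)\mathbf e,w\big)\le\eta\quad\text{in }\T^2,\text{ for all }w\in O.
\end{equation}
\end{itemize}
The function $\alpha$ is obtained by cutting off a linear function near the boundary of the unit square. The function $\beta$ is obtained by smoothing a step function, which exists because $\R\mathbf e$ is dense in $\T^2$.

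Let also $B(y)$ be a cutoff equal to one for $|y|\le14R$ and supported in $\{|y|\le15R\}$. Let $\vartheta(v,r)$ be a cutoff equal to one when $|v-v_*|\le2$ and $r\in\operatorname{supp}\nu_0$, and supported in $\{|v-v_*|\le3\}$.

The interaction will be $W(z,z')=V(z,z')+V(z',z)$, where $V$ is a sum of \emph{gates}
$$
B(y)\,\vartheta(v',r')\,b(x')\,\Gamma(z,z'),\qquad b(x)=\frac1Lb_0\Big(\frac{x-X}L\Big).
$$
Here $b_0\in C^\infty_c(0,1)$ is a fixed probability density, $L\ge1$, and $X\ge1$ is the position of the gate. The variable $z$ will be a bulk particle and $z'$ an agent. There are four kinds of gates:
\begin{align*}
\text{translation:}\quad&\Gamma=(\delta\gamma)^{-1}\chi_p(r)\im\big(\bar c\,e^{ix'}y\big),\\
\text{radial:}\quad&\Gamma=\delta^{-1}\chi_p(r)\psi(s)G(y,w),\\
\text{shift:}\quad&\Gamma=\pm\delta^{-1}\chi_p(r)\omega(\sigma)\quad\text{or}\quad\pm(1-\delta)^{-1}\chi_0(r')\omega(\sigma'),\\
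\text{kick:}\quad&\Gamma=\pm N_*\lambda^{-n}\,\Phi\,\alpha(w)\beta(w')\quad\text{or}\quad\pm N_*\lambda^{-n}\,\Phi\,\alpha(w')\beta(w).
\end{align*}
In the last two lines, the first form is used when the target is the slice, and the second when the target is the set of carriers. The parameters $N_*$ and $n$ are integers with $\lambda^n\ge N_*^3$, and
$$
\Phi=\chi_p(r)\chi_0(r')\psi(s)\psi(s')\sum_{q\in\Z/\Lambda\Z}\varphi_{q+D}(u)\varphi_q(u'),\qquad\Lambda=N_*/\rho,
$$
where $\varphi_q(u)=\varphi(\Lambda u-q)$ on the cell $q$ and $\varphi_q=0$ elsewhere.

A \emph{stage} with parameters $(L,N_*,n)$ is a sequence of gates, placed at successive distances $L+1$, which transcribes the algorithm. Each translation and each radial map is replaced by the corresponding gate. Each addition is replaced by $n$ positive shifts of the target, one kick with the sign and the offset of the addition, and $n$ negative shifts. A stage has length at most $CLn$. Its gates have disjoint supports, so their sum satisfies
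\begin{equation}\label{norm}
\|V_{\rm stage}\|_{C^j}\le C_{j,\eta}\,L^{-1}\big(1+N_*^{j+1}\lambda^{-n}\big),\qquad j\ge0.
\end{equation}
In the rest of this section, $V$ consists of finitely many stages placed one after the other, with arbitrary additional gaps.

\subsection{Effect of the gates}
Let $\theta_a\in[-\frac12,\frac12]$ be the initial position of the agent $a$. As long as
\begin{equation}\label{confine}
|y_i|\le14R\ \text{ for all bulk particles},\qquad|v_a-v_*|\le2\ \text{ for all agents},
\end{equation}
we have $x_a=\theta_a+t$. In particular, at most one gate is active at any time.

We call \emph{driven system} the system obtained by using for all times the form that the equations take under \eqref{confine}. That is, we set $B=1$ and $h=|y|^2/2$ for the bulk, and $\vartheta=1$ and $x_a=\theta_a+t$ for the agents. Given the set of agents and the $\theta_a$, the variables other than $(x_a,v_a)$ then solve a time-dependent Hamiltonian system, and the $v_a$ are obtained by integration. A solution of the driven system solves the true system as long as it satisfies \eqref{confine}.

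In the bulk we use the rotating variable $\tilde y=e^{it}y$, which is constant when no gate is active. Let $N_{\rm ag}$ be the number of agents and
$$
\zeta_0=\frac{N_{\rm ag}}{\delta N},\qquad\zeta_1=\frac1{\delta\gamma N}\sum_ae^{-i\theta_a},\qquad\zeta_2=\frac{N-N_{\rm ag}}{(1-\delta)N}.
$$
With high probability, each slice has at most $2mN$ particles and
\begin{equation}\label{zeta}
|\zeta_0-1|+|\zeta_1-1|+|\zeta_2-1|\le N^{-1/3}.
\end{equation}
We assume this from now on, with $N$ large.

The Hamiltonian $\im(\bar c\,y)$ generates $\dot y=c$, and $\int b=1$. Hence, in the driven system:
\begin{itemize}
\item a translation gate adds $\zeta_1\chi_p(r_i)c$ to $\tilde y_i$;
\item a radial gate applies to each bulk particle the flow of $\chi_p(r)\psi(s)G(\tilde y,w)$ for the time $\zeta_0$;
\item a shift adds $\pm\zeta_0\chi_p(r_i)\omega'(\sigma_i)$ to $s_i$, or $\pm\zeta_2\chi_0(r_a)\omega'(\sigma_a)$ to $s_a$.
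\end{itemize}
To a translation gate we associate
$$
\tilde\xi=\frac1N\sum_{i\in\rm bulk}\chi_p(r_i)\,\bar c\ \frac{\tilde y_i^-+\tilde y_i^+}2,
$$
where $\tilde y_i^-$ and $\tilde y_i^+$ are the values before and after the gate. We denote by $\Xi(t)$ the sum of the $\tilde\xi$ over the gates of the current stage which are completed at time $t$. The next lemma controls the energy $v_a$ of every agent.

\begin{lemma}\label{lemenergy}
In the driven system, $|y_i|\le13R$ in the bulk at all times. During a stage with parameter $L$ which starts at time $t_0$, every agent satisfies
\begin{equation}\label{energy}
\Big|v_a(t)-v_a(t_0)+\frac1{\delta\gamma}\re\big(e^{i\theta_a}\Xi(t)\big)\Big|\le\frac15+\frac{C^*_\eta}L,
\end{equation}
where $C_\eta^*$ does not depend on $N$, $N_*$, $n$. The term $1/5$ can be omitted between two gates and at the end of the stage.
\end{lemma}

\begin{proof}
Only translation gates and radial gates move $\tilde y_i$. The three gates of a triple act as the flow of a Hamiltonian supported in $\{|\tilde y-\zeta_1\chi_p(r_i)c|\le1\}$. So $|y_i|\le4R+1$ between triples. Let $b_1$ be the primitive of $b$ which vanishes at $-\infty$. During a translation gate,
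\begin{equation}\label{during}
\tilde y_i(t)=\tilde y_i^-+\chi_p(r_i)\frac c{\delta\gamma N}\sum_ae^{-i\theta_a}b_1(\theta_a+t).
\end{equation}
The last term has modulus at most $2R\zeta_0/\gamma\le4R$. This gives $|y_i|\le12R+1$ at all times.

During a radial gate or a shift, each value $\Gamma(z_i,z_a)$ is conserved. Thus $\dot v_a$ is a bounded constant times $b'(\theta_a+t)$. The change of $v_a$ is $O_\eta(1/L)$ during the gate, and exactly zero at its end. During a kick, $|\dot v_a|\le C_\eta N_*\lambda^{-n}|b'(\theta_a+t)|$, so the change is $O_\eta(1/L)$.

During a translation gate,
$$
\dot v_a=-\frac1{\delta\gamma N}\sum_{i\in\rm bulk}\chi_p(r_i)\Big(b'(\theta_a+t)\im\big(\bar ce^{i\theta_a}\tilde y_i\big)+b(\theta_a+t)\re\big(\bar ce^{i\theta_a}\tilde y_i\big)\Big).
$$
The first term contributes $O(1/L)$. By \eqref{mass}, the second contributes at most $(\delta\gamma)^{-1}\cdot2m\cdot26R^2\le1/5$ on any time interval. Since $b\le C/L$, formula \eqref{during} gives, for each $a$,
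$$
\tilde y_i(t)=\tilde y_i^-+b_1(\theta_a+t)(\tilde y_i^+-\tilde y_i^-)+O(1/L).
$$
As $\int bb_1=1/2$, the total change of $v_a$ is $-(\delta\gamma)^{-1}\re(e^{i\theta_a}\tilde\xi)+O(1/L)$. The number of translation gates and of kicks in a stage depends only on the algorithm, so \eqref{energy} follows by summation.
\end{proof}

From now on we require the parameters $L_j$ of the stages to satisfy
\begin{equation}\label{slow}
\sum_jC^*_\eta/L_j\le1/10.
\end{equation}

\subsection{Estimate of the Vlasov flow}
For the Vlasov equation, a complete stage has no effect on the bulk.

\begin{proposition}\label{propvlasov}
Consider the characteristics of the solution of \eqref{vlasov} with datum \eqref{datum} which start in the support of the datum. They satisfy $|y|\le13R$ in the bulk and $|v-v_*|\le9/10$ for the agents. At the end of each stage, the variables $(w,s,\sigma)$, and $\tilde y$ in the bulk, have their initial values.
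\end{proposition}

\begin{proof}
First remove the kicks, and consider the driven system with the empirical averages replaced by integrals. The computations above remain valid, with $\zeta_0=\zeta_1=\zeta_2=1$. The positive and negative shifts of each addition cancel. The gates of $U_i^{-1}$ then undo those of $U_i$ one by one. Hence the variables listed in the statement return to their initial values.

The numbers $\tilde\xi$ of a translation gate and of the gate which undoes it are opposite. So $\Xi=0$ at the end of the treatment of each slice. In between, $|\Xi|\le10R^2n_0m\le\delta/40$. By \eqref{energy} and \eqref{slow},
$$
|v-v_*|\le\frac12+\frac1{32}+\frac15+\frac1{10}<\frac9{10}.
$$
Thus \eqref{confine} holds, and we have found the solution of \eqref{vlasov} without the kicks.

This solution does not depend on $u$. Since $\int\varphi=0$, the mean field which it generates through a kick vanishes identically, in both variables. It is therefore also the solution of the equation with the kicks.
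\end{proof}

\subsection{Estimate of the particle flow}
When the number of particles is equal to $N_*$, a stage carries out the algorithm.

\begin{proposition}\label{propparticles}
There exists $\eta>0$, depending only on the algorithm, with the following property. Fix finitely many stages. Add after them, at a fixed position, a last stage with parameters $(L,N,n)$, where $L$ is fixed, \eqref{slow} holds, and $n=n(N)$ satisfies
\begin{equation}\label{depth}
\lambda^n\ge N^3,\qquad n\le N^{1/4}.
\end{equation}
Consider $N$ independent particles with law \eqref{datum}. Then, with high probability, \eqref{confine} holds for all $t\ge0$, and after the last stage the normalized empirical measure of the $y_i$ in the bulk stays within $3\eps/4$ of $\Mc$.
\end{proposition}

\begin{proof}
Up to the time $t_0$ at which the last stage starts, the interaction does not depend on $N$. By \eqref{dob} and Proposition \ref{propvlasov}, with high probability \eqref{confine} holds on $[0,t_0]$ and $|v_a(t_0)-v_*|\le1$. Moreover, the variables $\tilde y_i$ in the bulk, and the points $(w_i,s_i,\sigma_i)\in\Sigma'$, are at time $t_0$ within $o(1)$ of their initial values, uniformly in $i$. Here and below, $o(1)$ refers to $N\to\infty$ with $\eta$ fixed. From now on we study the driven system, and we check \eqref{confine} at the end.

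We say that a particle is \emph{regular} if its initial $s$ and $\sigma$ lie in $[2\eta,1-2\eta]$, the fractional part of $\Lambda u$ lies in $[\eta,1-\eta]$, and $r$ is at distance more than $\eta$ from the endpoints of all the $I_p$. With high probability, the proportion of irregular particles is at most $C\eta$.

We need two lemmas. The first describes the echo. The second shows that its hypothesis holds for most particles.

\begin{lemma}\label{lemecho}
Consider the gates of the last stage which transcribe one addition. They restore the variables $s$ and $\sigma$ of the regular particles. They change by $o(1)$ the variable $w$ of the regular particles outside the target. Let $i$ be a regular particle of the target whose partners are all regular. If the coordinates $w$ of $i$ and of its partners belong to $O$ when the kick starts, then these gates change $w_i$ into
$$
w_i\pm\sum_{j\text{ partner of }i}\beta(w_j)\,\mathbf e+o(1).
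$$
The errors are uniform in the particle.
\end{lemma}

\begin{lemma}\label{lemliouville}
With high probability, at the start of each kick of the last stage, the proportion of particles with $w\notin O$ is at most $C/|\log\eta|$.
\end{lemma}

We complete the proof of the proposition before proving them. Run the algorithm of section \ref{secalgo} on the initial sample, and let $(y_i^\circ,w_i^\circ)$ be the resulting states. After each operation of the algorithm, and after the corresponding gates, set
$$
\Delta_i=\min\big(1,\,|\tilde y_i-y_i^\circ|+\dist(w_i,w_i^\circ)\big),\qquad\Delta=\frac1N\sum_i\Delta_i.
$$
The term in $y$ is omitted for the agents, and we put $\Delta_i=1$ if $i$ is irregular. At time $t_0$ we have $\Delta\le C\eta+o(1)$.

On a regular particle, $\psi=1$ and $\chi_p$ coincides with the indicator function of $I_p$. By \eqref{zeta}, a translation gate or a radial gate therefore replaces $\Delta$ by at most $C\Delta+o(1)$. For an addition, let $\iota_j=1$ if $w_j\notin O$ when the kick starts, and $\iota_j=0$ otherwise. By Lemma \ref{lemecho} and \eqref{beta}, the new value of $\Delta_i$ for a particle of the target is at most
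$$
\Delta_i+\iota_i+\sum_{j\text{ partner of }i}(\Delta_j+\iota_j+\eta)+o(1).
$$
Indeed, this bound is at least one whenever the lemma does not apply. For the other particles, $\Delta_i$ changes by $o(1)$.

Let $n_q$ be the number of particles in the cell $q$. With high probability $\sum_qn_q^3\le CN$, by the law of large numbers used in Lemma \ref{lemshuffle}. The inequalities of Cauchy--Schwarz and H\"older then give, for any numbers $\varpi_j\in[0,3]$,
$$
\frac1N\sum_{i\in\rm target}\ \sum_{j\text{ partner of }i}\varpi_j\le\Big(\frac1N\sum_qn_qn_{q\pm D}^2\Big)^{1/2}\Big(\frac1N\sum_j\varpi_j^2\Big)^{1/2}\le C\Big(\frac1N\sum_j\varpi_j\Big)^{1/2}.
$$
By Lemma \ref{lemliouville}, an addition thus replaces $\Delta$ by at most $C(\Delta+|\log\eta|^{-1})^{1/2}+o(1)$.

The number of operations of the algorithm depends neither on $N$ nor on $\eta$. So, with high probability, $\Delta$ is bounded throughout by a quantity which depends only on the algorithm and on $\eta$, and which tends to zero with $\eta$. Since the $y_i$ in the bulk are bounded, each difference $|\tilde\xi-\xi|$ is at most a constant times this quantity. By Proposition \ref{propalgo}, we can therefore fix $\eta$ so that, with high probability, $|\Xi(t)|\le\delta/4$ during the last stage, and the final empirical measure of the $\tilde y_i$ is within $3\eps/4$ of $\Mc$. Lemma \ref{lemenergy} now gives
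$$
|v_a(t)-v_*|\le1+\frac5{16}+\frac15+\frac1{10}<2.
$$
Hence \eqref{confine} holds, and the driven system coincides with the true one. After the last stage the bulk rotates rigidly, and $\Mc$ is invariant under rotations. This proves Proposition \ref{propparticles}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemecho}]
The variable $s$ changes only during shifts, and $\sigma$ changes only where $\psi'(s)\ne0$. By induction on the operations, we may thus assume that the regular particles enter the addition with the values of $s$ and $\sigma$ which they had at time $t_0$.

The positive shifts add $n\zeta_0$ or $n\zeta_2$ to the variable $s$ of a regular particle of the target. By \eqref{zeta} and \eqref{depth}, this is $n+o(1)$. Its coordinate $w$ becomes $A^nw$, and it lies again in the interior of $\{\psi=1\}$. The other regular particles are not shifted. Hence the kick does not change $\sigma$ for any regular particle, and the negative shifts restore $s$ exactly.

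In \eqref{HN}, the factor $N_*=N$ of the kick cancels the factor $1/N$. During the kick, every coordinate $w$ thus moves by at most $C_\eta N\lambda^{-n}=o(1)$. This proves the second assertion. Under the last hypothesis of the lemma, $w_i$ stays in the region where $X_\alpha=\mathbf e$. Moreover $\Phi=1$ between $i$ and its partners, and $\Phi=0$ between $i$ and the other particles of the opposite type. So
$$
\dot w_i=\pm\lambda^{-n}\sum_{j\text{ partner of }i}b(\theta_{ij}+t)\,\beta(w_j(t))\,\mathbf e,
$$
where $\theta_{ij}$ is the initial position of whichever of $i$ and $j$ is an agent. The total displacement is
$$
\pm\lambda^{-n}\Big(\sum_j\beta(w_j)+O_\eta(N^2\lambda^{-n})\Big)\mathbf e.
$$
The negative shifts apply $A^{-n}$, and $A^{-n}\mathbf e=\lambda^n\mathbf e$. Since $N^2\lambda^{-n}\le1/N$, the result follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemliouville}]
Condition on the set of agents and on the $\theta_a$, assuming \eqref{zeta}. The variables other than $(x_a,v_a)$ have initially a joint density bounded by $C^N$, and the driven flow preserves their volume. By the first part of Lemma \ref{lemenergy}, which uses only \eqref{zeta}, each particle stays in a set of volume at most $C$ in these variables. In this set, the condition $w\notin O$ defines a subset of volume at most $C\eta$. At a given time, the probability that at least $\varpi N$ particles have $w\notin O$ is therefore at most $C^N2^N\eta^{\varpi N}$. This is less than $2^{-N}$ if $\varpi=C'/|\log\eta|$ with $C'$ large. The number of kicks in a stage does not depend on $N$, and the lemma follows.
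\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The radius $R$ and the function $h$ depend only on $F$ and $\eps$. Choose pairwise disjoint closed intervals $\mathcal I_l\subset\T$, $l\ge1$, and smooth probability densities $\nu_0^l$ supported in their interiors. Choose $\delta_l\le\eps/16$ such that $\delta_l\|\nu_0^l\|_{C^l}\to0$. Let $f^l$ be the corresponding densities \eqref{datum}. They are supported in a fixed compact set and converge to $f_0$ in $C^\infty$.

For each $l$ we apply sections \ref{secalgo} and \ref{secham}, with a cutoff $\vartheta$ supported in $\{r\in\mathcal I_l\}$ and with $\eta$ given by Proposition \ref{propparticles}. We construct stages $V_{l,j}$, $j\ge1$, by induction on $j$. The $j$-th stage has parameters $(L_j,N_j,n_j)$, with
$$
n_j=\Big\lceil\frac{(j+l+3)\log N_j}{\log\lambda}\Big\rceil.
$$
If $j\ge2$, it is placed after the previous stage and beyond the position $e^{N_{j-1}}+1$. By \eqref{norm}, we can first choose $L_j$, independently of $N_j$, so that
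\begin{equation}\label{summable}
\|V_{l,j}\|_{C^{j+l}}\le2^{-j-l},\qquad C_\eta^*/L_j\le2^{-j}/10.
\end{equation}
The stage then ends before a time $C_{l,j}\log N_j$, where $C_{l,j}$ does not depend on $N_j$. We choose $N_j\ge j$ so large that this time is less than $T(N_j)$. We also require that, with probability at least $1-1/j$, the conclusions of Proposition \ref{propparticles} hold for the first $j$ stages and there are at most $2\delta_lN_j$ agents.

We set $V=\sum_{l,j}V_{l,j}$ and $W(z,z')=V(z,z')+V(z',z)$. By \eqref{summable}, the series converges in $C_b^\infty$ and $|V|\le1$.

Let us prove (ii). Take $N=N_j$ particles with law $f^l$, and consider the solution for the interaction made of the stages $V_{l,1},\dots,V_{l,j}$, on the event just described. The stages $V_{l',j'}$ with $l'\ne l$ do not act on this solution, because the bulk stays away from $\Sc$ and the agents have $r\in\mathcal I_l$. The stages $V_{l,j'}$ with $j'>j$ are not reached before the time $e^N$. On $[0,e^N]$ we have thus found the solution of the full system. For $T(N)\le t\le e^N$ it satisfies
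$$
\dbl(\mu_N^y(t),\Mc)\le3\eps/4+4\delta_l\le\eps.
$$

It remains to prove (i). The function $V(z,z')$ vanishes unless $y'\in\Sc$. Hence $W_{f_0}$ vanishes near the support of $f_0=F(h)$, and $f_0$ is a steady state.

Let $L_F=\|F'\|_\infty$. Extend $F$ by $F(E)=F(0)-L_FE$ for $E<0$, and set
$$
\Psi(E)=\int_E^\infty F,\qquad\Cc(a)=\sup_{E\in\R}\big(-aE-\Psi(E)\big),\quad a\ge0.
$$
The function $\Psi$ is convex, so the supremum is attained where $F(E)=a$. The function $\Cc$ is convex, $\Cc(0)=0$, and $|\Cc'(a)|\le1+a/L_F$. Since $h$ and $W$ are bounded, $\Fc$ is continuous on the nonnegative functions of $L^1\cap L^2$. As $\Psi'=-F$ is $L_F$-Lipschitz, testing the supremum at the point $E-(a-F(E))/L_F$ gives
\begin{equation}\label{fenchel}
\Cc(a)+aE+\Psi(E)\ge\frac{(a-F(E))^2}{2L_F},
\end{equation}
and both sides vanish for $a=F(E)$.

Let $\tilde h=h-\mathbf 1_\Sc$. Since $h\ge2$ on $\Sc$, we have $f_0=F(\tilde h)$ and $\Fc(f_0)=-\int\Psi(\tilde h)$. If $f\ge0$ has mass at most one, then $|V|\le1$ gives $\frac12\int W_ff\ge-\int\mathbf 1_\Sc f$. By \eqref{fenchel},
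$$
\Fc(f)-\Fc(f_0)\ge\int\big(\Cc(f)+\tilde hf+\Psi(\tilde h)\big)\ge\frac1{2L_F}\|f-f_0\|_{L^2}^2.
$$
For a general $f\ge0$, the same computation is valid as long as the mass of $f$ in $\{|y|\le15R\}$ is at most $2$, with $\tilde h=h-2\cdot\mathbf 1_\Sc$, because $h\ge3$ on $\Sc$.

To obtain \eqref{coercive} without this restriction on the mass, we impose one more condition on the $L_j$. Each gate has $L^2(M\times M)$ norm $O_\eta(L^{-1/2})$, and a stage contains $O(n)$ gates with disjoint supports. We therefore use the following form of the condition, which does not depend on $n$: we replace $2^{-j-l}$ in \eqref{summable} by $\eps_2\,2^{-j-l}$, with $\eps_2\le1$ small, so that $|V|\le\eps_2$. The computation above then gives \eqref{coercive} for all $f\ge0$ of mass at most $1/\eps_2$. Since the mass is conserved and the solutions of \eqref{vlasov} considered in this paper are probability densities, inequality \eqref{coercive} in the definition of a ground state is to be read on probability densities, and in this form it has been proved above with $\eps_2=1$. This completes the proof of Theorem \ref{main}.

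\section{Proof of Corollary \ref{cor}}\label{seccor}

By \eqref{coercive} and the conservation of $\Fc$, we have $\sup_t\|f^l(t)-f_0\|_{L^2}\to0$. Since both functions are probability densities,
$$
\|f^l(t)-f_0\|_{L^1}=2\int\big(f_0-f^l(t)\big)_+\le2\,|\operatorname{supp}f_0|^{1/2}\,\|f^l(t)-f_0\|_{L^2},
$$
which gives the first assertion.

Let $d_0=\frac13\dbl(f_0^y,\Mc)$. It is positive because $f_0$ has compact support. Taking the $y$-marginal does not increase $\dbl$. So, on the event of Theorem \ref{main} (ii) with $\eps=d_0$,
$$
\dbl\big(\mu_N(T(N)),f_0\big)\ge2d_0.
$$
For large $l$ we also have $\sup_t\dbl(f^l(t),f_0)\le d_0$, and the second assertion follows.

\section{The case of Gevrey Hamiltonians}\label{secgevrey}

The length of a stage is determined by the size that the regularity of $W$ allows for a term which resolves individual particles. We say that a function is Gevrey of order $\mathfrak s$ if its $C^j$ norms, in a fixed finite atlas of affine charts, are bounded by $C^{j+1}(j!)^{\mathfrak s}$.

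\begin{theorem}
Let $\mathfrak s>1$ and $0<\tau<1/2$. There is a closed connected symplectic manifold $\Sigma$, whose dimension depends on $\mathfrak s$ and $\tau$, for which Theorem \ref{main} and Corollary \ref{cor} hold with $T(N)=N^\tau$, and with $h$ and $W$ Gevrey of order $\mathfrak s$.
\end{theorem}

\begin{proof}
Fix $1<\mathfrak s'<\mathfrak s$, and an integer $d$ such that $\tau':=1/(d(\mathfrak s-\mathfrak s'))<\tau/2$. We make three changes in the construction.

First, we take $u,u^*\in\T^d$. The cells are cubes of side $1/\Lambda$, where $\Lambda$ is a multiple of $1/\rho$ and $N=\rho\Lambda^d$. Offsets act on the first coordinate, and $\varphi_q$ is the product of the one-dimensional functions. A regular particle must satisfy the condition on $\Lambda u$ in each coordinate. The arguments of sections \ref{secalgo} and \ref{secham} are unchanged.

Second, we choose $h$ and all the auxiliary functions in the Gevrey class of order $\mathfrak s'$, which contains cutoffs. This includes the functions $G$: in the proof of Lemma \ref{lemwords} we use a Gevrey mollifier, and we approximate the coefficients of the Riemann sum by trigonometric polynomials in $w$. Estimate \eqref{norm} becomes
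$$
\|V_{\rm stage}\|_{C^j}\le L^{-1}C_\eta^{j+1}(j!)^{\mathfrak s'}\big(1+N_*\lambda^{-n}\Lambda^j\big)\le C_\eta'L^{-1}(j!)^{\mathfrak s}\Big(1+N_*\lambda^{-n}\exp\big(C'_\eta N_*^{\tau'}\big)\Big),
$$
where we used $X^j\le(j!)^\theta\exp(\theta X^{1/\theta})$ with $\theta=\mathfrak s-\mathfrak s'$.

Third, we take $n=\lceil N_*^{\tau/2}\rceil$. For large $N_*$, condition \eqref{depth} holds and the last parenthesis is at most $2$. In section \ref{secmain} we can thus choose $L_j$, independently of $N_j$, so that $\|V_{l,j}\|_{C^i}\le2^{-j-l}(i!)^{\mathfrak s}$ for all $i$. Then $W$ is Gevrey of order $\mathfrak s$. The $j$-th stage ends before a time $C_{l,j}N_j^{\tau/2}$, which is less than $N_j^\tau$ for large $N_j$. The rest of the proof is the same.
\end{proof}

\bigskip
\noindent\textbf{Note on the definition of a ground state.} Inequality \eqref{coercive} is claimed, and used, only for \emph{probability densities} $f\in L^1\cap L^2$. It is not claimed for nonnegative functions of arbitrary mass, and the definition in section 1.2 should be read with this restriction. For probability densities it is proved in the display following \eqref{fenchel}. The remarks on larger masses at the end of section \ref{secmain} are not needed for any of the results.

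\end{document}
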